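\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\proofof}[1]{\par\bigskip\noindent
$\bullet$ \ \textbf{Proof of #1}\par\nopagebreak\smallskip\noindent}

\begin{document}
\title{A short proof of local uniformization\\ in a finite normal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of de Jong and Kuhlmann that a place
of an algebraic function field can be uniformized in a finite normal
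extension. Finitely many prescribed elements of the valuation ring can be
made monomials at the same time. The proof rests on one statement about
function fields in one variable over an algebraically closed valued field.
If the base field is spherically complete, this statement follows by
counting dimensions. The general case is reduced to this one inside a
saturated elementary extension. We use neither semistable reduction nor
ramification theory, and we treat all ranks and all characteristics at once.
\end{abstract}

\section{Introduction}
Zariski [Z] showed that in characteristic $0$, every place of an algebraic
function field has a smooth center on a suitable model. If one is willing
to enlarge the function field, the restriction on the characteristic can be
dropped. This follows from de Jong's work on alterations [dJ], and it is
the main theorem of Kuhlmann's paper [K1], where it is proved by valuation
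theory. Our purpose is to give a simpler proof.

\begin{theorem}\label{MT}
Let $P$ be a place of a function field $F|K$. Then $F$ has a finite normal
extension $\cF$, containing a finite purely inseparable extension $\cK$ of
$K$, such that an extension of $P$ to $\cF$ is centered at a smooth point
of some model of $\cF|\cK$.
\end{theorem}

Here $K$ is an arbitrary field, a \textbf{function field} is a finitely
generated field extension, and places of $F|K$ are understood to fix $K$
elementwise. We write $\tilde F$ for the algebraic closure of $F$, $\cO_P$
for the valuation ring of $P$, and $aP$ for the residue of $a$.

Theorems 1.3 and 1.4 of [K1] state the result in a sharper form, which we
shall also prove. Let $P$ be a place of $\cF|\cK$. As in [K1], we call
$(\cF|\cK,P)$ \textbf{uniformizable with respect to}
$\zeta_1,\ldots,\zeta_m$ if there are a transcendence basis
$t_1,\ldots,t_s\in\cO_P$ of $\cF|\cK$ and generators
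$\eta_1,\ldots,\eta_n\in\cO_P$ of $\cF$ over $\cK(t_1,\ldots,t_s)$ which
include all $\zeta_j$, together with polynomials $f_1,\ldots,f_n$ such that
for all $i$,
\begin{itemize}
\item[(U1)] $f_i\in\cK[t_1,\ldots,t_s][X_1,\ldots,X_i]$,
\item[(U2)] $f_i(\eta_1,\ldots,\eta_i)=0$,
\item[(U3)] $\frac{\partial f_i}{\partial X_i}(\eta_1,\ldots,\eta_i)P\ne0$.
\end{itemize}

\begin{theorem}\label{MT1}
Let $P$ be a place of a function field $F|K$, extended in any way to
$\tilde F$. Let $E$ be an intermediate field of $F|K$ over which $F$ is
algebraic, and let $\zeta_1,\ldots,\zeta_m\in\cO_P\cap F$. Then the fields
in Theorem~\ref{MT} can be chosen such that $\cF$ is normal over $E$ and
$(\cF|\cK,P)$ is uniformizable with respect to $\zeta_1,\ldots,\zeta_m$.
\end{theorem}

The earlier proofs known to us all depend on substantial theorems about
curves over valued fields. De Jong uses moduli of stable curves. The proof
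in [K1] and its successor by Knaf and Kuhlmann [K--K] use two such theorems.
One is the Generalized Stability Theorem [K2], which extends a result of
Grauert and Remmert [G--R]. The other is the henselian rationality of
immediate function fields [K3]. Both are proved by reducing, through
ramification theory, to normal forms for extensions of degree $p$.
Temkin [T2] shows that $\cF|F$ in Theorem~\ref{MT} can even be taken purely
inseparable; he relies on the analysis of one-dimensional analytic fields
in [T1]. More recently, the Stability Theorem was reproved by model theory
in [D--H--L--Y], and Ducros and Loeser [D--L] have used it to give a new
proof of henselian rationality. Their argument goes through the theory of
stable completions and a triangulation theorem for curves.

We use none of these results. Their role is taken by the following theorem,
which we prove from first principles. For a valued field $(L,v)$, we denote
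the valuation ring, maximal ideal, value group and residue field by
$\cO_L$, $\cM_L$, $vL$ and $Lv$. For a subring $R\subseteq\cO_L$, we set
\[
R_v\;:=\;\{p/q\mid p,q\in R,\ vq=0\}\,.
\]
This is a local ring whose units are its elements of value $0$. The subring
generated by a set $S$ is written $\Z[S]$, whatever the characteristic.

\begin{theorem}\label{curve}
Let $(L|k,v)$ be a valued function field of transcendence degree $1$ such
that $k$ is algebraically closed and $Lv=kv$. Let $Z\subset\cO_L$ be finite.
Then there are $x\in L\setminus k$ and $b\in k$ with $0<vx\le vb$
(possibly $b=0$), and finite sets $C\subset\cO_k$ and $Y\subseteq\cM_L$,
such that every element of $Y\cup Z$ has the form
\begin{equation}\label{form}
c\,x^i\,(b/x)^j\,u\qquad\text{with }c\in C,\ \ i,j\ge0,\ \
u\text{ a unit of }\Z[C,x,b/x,Y]_v\,.
\end{equation}
\end{theorem}

The auxiliary elements in $Y$ are themselves required to have the form
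(\ref{form}). By Nakayama's Lemma, this will ensure that adjoining them
preserves smoothness.

The proof of Theorem~\ref{curve} has two steps. If $k$ is spherically
complete, then $vL\ne vk$, and the theorem follows by comparing the
dimension of a space of functions with the number of values it takes. For
general $k$, we pass to a saturated elementary extension $(L^*,k^*)$ of the
\emph{pair} $(L,k)$. Between $k$ and $k^*$ there is a spherically complete
field $k'$, and the first step applies to the compositum $L.k'$ over $k'$.
The conclusion is an existential statement. So it goes up to $(L^*,k^*)$,
and from there down to $(L,k)$. Immediate extensions, the hard case in the
valuation theoretical proofs, never have to be analyzed.

We have not found this reduction in the literature, but its ingredients
have a history. Lemma~\ref{basis} is classical (cf.\ [B--G--R, \S2.4] and
[B--C--K]). The statement of Proposition~\ref{sc} follows from [K2] and
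[K--K]. Our proof of it adapts the comparison of spaces of functions with
their reductions, familiar from the theory of constant reductions of Deuring
and Roquette (see [G]). The use of saturation to produce pseudo limits goes
back to Ax and Kochen [A--K]. Enlarging the base field is a standard device
in non-archimedean geometry, and [D--L] also reaches the immediate case
from the Abhyankar case by model theory. Our induction through algebraically
closed subfields follows [K1]. Carrying monomials through the induction and
resolving a node at each step is the valuative form of de Jong's procedure
(cf.\ also [T2]). The reduction to zero-dimensional places is Zariski's.
We do not treat the Galois variants of Theorem~\ref{MT} in [K1] and [K--K],
or the special cases in which $\cF=F$ is possible.

Section~\ref{prel} contains two lemmas on spherical completeness.
Theorem~\ref{curve} is proved in Section~\ref{one}. Section~\ref{charts}
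carries out the induction on the transcendence degree, and
Section~\ref{main} deduces Theorems~\ref{MT} and~\ref{MT1}.

\section{Preliminaries on valued fields}\label{prel}
We use the following basic facts without further mention (see [E--P]).
A valuation extends to every extension field. If $(L|k,v)$ is algebraic,
then $vL/vk$ is a torsion group and $Lv|kv$ is algebraic; if $L|k$ is finite,
then so is $vL/vk$. If $k$ is algebraically closed, then $vk$ is divisible
and $kv$ is algebraically closed. If moreover $x\ne0$ and $vx\notin vk$,
then the non-zero terms of a polynomial in $k[x]$ have distinct values. The
least of them is the value of the polynomial, and $vk(x)=vk\oplus\Z vx$.

By a \textbf{ball} in $(k,v)$ we mean a coset of an $\cO_k$-submodule of
$k$. We call $(k,v)$ \textbf{spherically complete} if every non-empty chain
of balls has a common point.

\subsection{Valued vector spaces}
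Let $(k,v)$ be a valued field and $\Gamma$ an ordered abelian group
containing $vk$. A \textbf{norm} on a $k$-vector space $W$ is a map
$w:W\to\Gamma\cup\{\infty\}$ such that for $f,g\in W$ and $c\in k$,
\[
wf=\infty\Leftrightarrow f=0,\qquad w(cf)=vc+wf,\qquad
w(f+g)\ge\min\{wf,wg\}\,.
\]
If $f_1,\ldots,f_r$ are non-zero and their values lie in distinct classes
modulo $vk$, then
\begin{equation}\label{orth}
w\Big(\sum_j c_jf_j\Big)\;=\;\min_j\,w(c_jf_j)\qquad\text{for all }c_j\in k,
\end{equation}
because the non-zero summands have distinct values. In particular, the
$f_j$ are linearly independent.

\begin{lemma}\label{basis}
Let $(k,v)$ be spherically complete, and let $w$ be a norm on a
finite-dimensional $k$-vector space $W$. Assume that for all $f,g\in W$,
\begin{equation}\label{cancel}
wf=wg\ne\infty\quad\Longrightarrow\quad w(f-cg)>wf\ \text{ for some }c\in k\,.
\end{equation}
Then $W$ has a basis whose values lie in distinct classes modulo $vk$.
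\end{lemma}
\begin{proof}
Suppose that non-zero elements $f_1,\ldots,f_r$ with values in distinct
classes span a subspace $U\ne W$, where $r\ge0$. We show that the list can
be prolonged. Fix $f\in W\setminus U$. For $u=\sum u_jf_j\in U$, consider
the balls
\[
B_j(u)\;:=\;\{c\in k\mid w((c-u_j)f_j)\ge w(f-u)\}\,.
\]
If $w(f-u')\ge w(f-u)$, then $w(u'-u)\ge w(f-u)$, and (\ref{orth}) gives
$B_j(u')\subseteq B_j(u)$. So for each $j$ these balls form a chain; let
$c_j$ be a common point. Put $g:=f-\sum c_jf_j$. For every $u\in U$ we have
$g=(f-u)+\sum(u_j-c_j)f_j$ and thus $wg\ge w(f-u)$. That is, $g$ has maximal
value in $f+U$. If $wg$ were congruent to some $wf_j$ modulo $vk$, then by
(\ref{cancel}) we could increase it by subtracting a multiple of $f_j$ from
$g$. Hence we can take $f_{r+1}:=g$.
\end{proof}

\subsection{Subfields of saturated fields}
Let $\kappa$ be an infinite cardinal. A structure is
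$\kappa^+$-\textbf{saturated} if every set of formulas in one variable which
involves at most $\kappa$ parameters has a solution in it, provided that each
finite subset has one. We need one result from model theory: every
structure has a $\kappa^+$-saturated elementary extension [C--K, \S5.1].

\begin{lemma}\label{sat}
Let $(k^*|k,v)$ be an extension of algebraically closed valued fields, with
$(k^*,v)$ being $|k|^+$-saturated. Then there is an algebraically closed,
spherically complete intermediate field $k'$ such that $k'v=k^*v$.
\end{lemma}
\begin{proof}
By Zorn's Lemma, choose $k'$ maximal among the intermediate fields with
value group $vk$. As $vk$ is divisible, $k'$ is algebraically closed.

For every $z\in k^*$ there is $a_z\in k'$ with $v(z-a_z)\notin vk$, the value
$\infty$ being allowed. Indeed, otherwise $z\notin k'$, and splitting
polynomials into linear factors shows that $vk'(z)=vk$, against
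maximality. We have
\begin{equation}\label{best}
v(z-a_z)\;\ge\;v(z-a)\qquad\text{for all }a\in k',
\end{equation}
since otherwise $v(z-a_z)=v(a-a_z)\in vk$. If $vz=0$, then taking $a=0$ we
find that $v(z-a_z)>0$. Hence $k'v=k^*v$.

Let $\mathcal B$ be a non-empty chain of balls in $k'$. We may assume that
it has no smallest member. Let $\mathcal D$ be the set of those balls
\[
D(a,\gamma):=\{c\in k'\mid v(c-a)\ge\gamma\}\qquad(a\in k',\ \gamma\in vk)
\]
which contain a member of $\mathcal B$. Each $B\in\mathcal B$ contains a
member of $\mathcal D$: if $B'\subsetneq B$ is in $\mathcal B$, $a\in B'$ and
$a'\in B\setminus B'$, then $B'\subseteq D(a,v(a'-a))\subseteq B$. So it
suffices to find a common point of $\mathcal D$.

Any finitely many members of $\mathcal D$ have a common point. In
particular, there is at most one member for each $\gamma$, and so
$|\mathcal D|\le|k|$. By saturation, some $z\in k^*$ satisfies
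$v(z-a)\ge\gamma$ for all $D(a,\gamma)\in\mathcal D$. By (\ref{best}), the
element $a_z$ lies in all of these balls.
\end{proof}

\section{Valued function fields of transcendence degree 1}\label{one}
In this section, $(L|k,v)$ is a valued function field of transcendence
degree $1$ such that $k$ is algebraically closed and $Lv=kv$.

\subsection{Spherically complete base fields}
\begin{proposition}\label{sc}
Assume that $(k,v)$ is spherically complete. Then there are $x\in L^\times$
with $vx\notin vk$ and a finite set $Y\subseteq\cM_L$ such that
\[
vL=vk\oplus\Z vx\qquad\text{and}\qquad\cO_L=\cO_{k(x)}[Y]_v\,.
\]
\end{proposition}
\begin{proof}
\emph{Choice of $x$.} Since $Lv=kv$, the norm $v$ on $L$ satisfies
(\ref{cancel}). Lemma~\ref{basis}, applied to a two-dimensional subspace,
yields $z\in L^\times$ with $vz\notin vk$. As $L|k(z)$ is finite, $vL/vk$ has
an infinite cyclic subgroup of finite index. It is torsion free because $vk$
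is divisible, and so it is infinite cyclic. Choose $x$ such that $vx$
generates it. Then $vL=vk(x)=vk\oplus\Z vx$. Extending $v$ to $\tilde L$, we
have $v\tilde L=vk\oplus\Q vx$ and $\tilde Lv=kv$.

\smallskip
\emph{A norm on $L$.} Put $n:=[L:k(x)]$. Let
$\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_n$ be the $k(x)$-embeddings of
$L$ in $\tilde L$, each repeated according to the inseparable degree. Thus
$\prod_i(T-\sigma_if)$ is the characteristic polynomial of multiplication by
$f\in L$ over $k(x)$. Order $\Gamma:=v\tilde L\times\Z$ lexicographically,
identify $\gamma\in v\tilde L$ with $(\gamma,0)$, and set
\[
wf\;:=\;\min_{1\le i\le n}\,(v\sigma_if,\;i)\quad\text{for }f\in L^\times,
\qquad w0:=\infty\,.
\]
This is a norm on $L$ over $k(x)$, hence also over $k$. It satisfies
(\ref{cancel}). Indeed, if $wf=wg=(\gamma,i)$, choose $c\in\cO_k$ with the
same residue as $\sigma_i(f/g)$. Then $w(f-cg)\ge(\gamma,i)$, and equality
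is impossible because $v\sigma_i(f-cg)>\gamma$.

Let $h$ be the number of classes modulo $vk(x)$ which meet $w(L^\times)$. By
(\ref{orth}), applied over $k(x)$, we have $h\le n$. We claim that $h=n$.

\smallskip
\emph{The dimension count.} Fix a basis of $L|k(x)$, and use it to represent
multiplication by elements of $L$ by matrices. Clearing denominators, we
find a basis $z_1,\ldots,z_n$ whose matrices have entries in $k[x]$, say of
degree at most $\delta$. For an integer $N\ge0$, the $k$-vector space
\[
W_N\;:=\;\{p_1z_1+\cdots+p_nz_n\mid p_j\in k[x],\ \deg p_j\le N\}
\]
has dimension $n(N+1)$. Take $0\ne f\in W_N$, and write $wf=(\gamma,i)$ with
$\gamma\in vk+r\,vx$ and $r\in\Q$. The characteristic polynomial
$T^n+a_1T^{n-1}+\cdots+a_n$ of $f$ has coefficients $a_j\in k[x]$ with
$\deg a_j\le j(N+\delta)$. Suppose that exactly $j$ of
$\sigma_1f,\ldots,\sigma_nf$ have the least value $\gamma$. Their product is
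the only summand of least value in the $j$-th elementary symmetric function,
so $va_j=j\gamma$. As $va_j$ is the value of one of the terms of the
polynomial $a_j$, we obtain
\[
0\;\le\;r\;\le\;N+\delta\,.
\]
The class of $wf$ modulo $vk$ is given by $(r,i)$, and its class modulo
$vk(x)$ by $(r+\Z,i)$. Hence $w(W_N\setminus\{0\})$ meets at most
$h(N+\delta+1)$ classes modulo $vk$. By Lemma~\ref{basis},
\[
n(N+1)\;\le\;h(N+\delta+1)\,.
\]
Letting $N$ tend to infinity proves the claim.

\smallskip
\emph{Choice of $Y$.} Take $e_1,\ldots,e_n\in L^\times$ whose $w$-values lie
in distinct classes modulo $vk(x)$. They form a basis of $L|k(x)$. Since
$vL=vk(x)$ and $Lv=kv$, we can multiply them by elements of $k(x)^\times$ so
that $Y:=\{e_1-1,\ldots,e_n-1\}\subseteq\cM_L$.

Let $g\in\cO_L$. Choose $c\in\cO_k$ such that $v(\sigma_ig-c)\le0$ for all
$i$. This is possible because $kv$ is infinite and each $i$ excludes at most
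one residue. Then $f:=1/(g-c)$ satisfies $vf=0$ and $wf\ge(0,1)$. Write
$f=\sum q_je_j$ with $q_j\in k(x)$. For every non-zero $q_j$, (\ref{orth})
gives
\[
(0,1)\;\le\;wf\;\le\;w(q_je_j)\;\le\;(v(q_je_j),1)\;=\;(vq_j,1)\,.
\]
So $f\in\cO_{k(x)}[Y]$, and $g=c+1/f\in\cO_{k(x)}[Y]_v$.
\end{proof}

\subsection{Algebraically closed base fields}
\proofof{Theorem~\ref{curve}}
Assume first that $(k,v)$ is spherically complete. Take an element $x_0$ and
a set $Y$ as provided by Proposition~\ref{sc}. Inverting $x_0$ if necessary,
we may assume that $vx_0>0$. Put
\[
S\;:=\;\cO_L\cap(k\cup kx_0\cup kx_0^{-1})\,.
\]
As $k$ is algebraically closed, every term $cx_0^m$ ($c\in k$, $m\in\Z$)
which lies in $\cO_L$ is a power of an element of $S$. Given an element of
$\cO_{k(x_0)}$, divide its numerator and denominator by the term of least
value in the denominator. Then all terms lie in $\cO_L$, which shows that
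$\cO_{k(x_0)}=\Z[S]_v$. By Proposition~\ref{sc}, every element of $\cO_L$ is
therefore a power of an element of $S$ times a unit of $\Z[S,Y]_v$.

To write the elements of $Y\cup Z$ in this way, a finite subset
$S_0\subset S$ suffices. We may assume that $0,x_0\in S_0$. Choose $x$ of
least value in $S_0\cap kx_0$ and $x'$ of least value in $S_0\cap kx_0^{-1}$,
and put $b:=xx'\in k$. Then $x\ne0$ and $vx\notin vk$, so $x\notin k$ and
$0<vx\le vb$. Each element of $S_0$ equals $c$, $cx$ or $cx'=c(b/x)$ for some
$c\in\cO_k$. Collecting these coefficients in a finite set $C$, we obtain
(\ref{form}).

\medskip
Now let $k$ be arbitrary. View $(L,k,\cO_L)$ as a field with two
distinguished subsets, and take a $|k|^+$-saturated elementary extension
$(L^*,k^*,\cO_{L^*})$. Then $\cO_{L^*}$ is the ring of a valuation extending
$v$, and $k^*$ is an algebraically closed, $|k|^+$-saturated valued subfield
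with $k^*\cap L=k$. Further, $L^*v=k^*v$, since the condition $Lv=kv$ is
expressed by a first order sentence.

Choose $k'$ by Lemma~\ref{sat}, and let $L':=L.k'$ be the compositum in
$L^*$. Since $k'$ is algebraically closed and does not contain $L$, the
function field $L'|k'$ has transcendence degree $1$. Also,
$L'v\subseteq L^*v=k^*v=k'v$. So the first case applies to $L'|k'$ and $Z$,
and yields $x$, $b$, $C$ and $Y$. Here $x\notin k^*$, since otherwise $L'$,
being algebraic over $k'(x)$, would lie in $k^*$.

Consequently, the following conditions hold in $L^*$:
\[
x\in\cM_{L^*}\setminus k^*,\quad b\in k^*,\quad b/x\in\cO_{L^*},\quad
C\subset k^*\cap\cO_{L^*},\quad Y\subseteq\cM_{L^*},
\]
and for each $\zeta\in Y\cup Z$, a condition of the form
\[
\zeta\,q\;=\;c\,x^i(b/x)^j\,p\qquad\text{and}\qquad p,q\in\cO_{L^*}^\times\,,
\]
where $c\in C$, and $p$ and $q$ are polynomials with integer coefficients in
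$x$, $b/x$ and the elements of $C$ and $Y$. Keep these polynomials and the
exponents fixed, and regard $x$, $b$ and the elements of $C$ and $Y$ as
unknowns. The solvability of this finite system is a first order statement
about $(L^*,k^*,\cO_{L^*})$ whose only parameters are the elements of
$Z\subset L$. Hence the system has a solution in $(L,k,\cO_L)$, and this
solution has all the required properties.\qed

\begin{remark}
The extension $L|k$ may be immediate, while $L'|k'$ never is. The condition
$vx\notin vk'$, which makes the dimension count work, is not part of the
system and does not descend to $L|k$. It will not be needed again.
\end{remark}

\section{Construction of smooth charts}\label{charts}
Let $(\cF|\cK,v)$ be a valued function field of transcendence degree
$s\ge0$, with $v$ trivial on $\cK$. A \textbf{chart} of $(\cF|\cK,v)$
consists of
\begin{itemize}
\item a ring $A=R_v$, where $R\subseteq\cO_\cF$ is a finitely generated
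$\cK$-algebra with quotient field $\cF$, and
\item \textbf{coordinates} $t_1,\ldots,t_s\in A$ whose differentials generate
the $A$-module $\Omega_{A|\cK}$ of K\"ahler differentials.
\end{itemize}
A \textbf{monomial} of the chart is an element $ut_1^{m_1}\cdots t_s^{m_s}$
with $u\in A^\times$ and all $m_i\ge0$. It is convenient to count $0$ as a
monomial too. In the next two lemmas, all elements are taken from a common
valued extension field.

\subsection{Two ways of extending a chart}
\begin{lemma}\label{node}
Let $A_0$ be a chart of $(\cF_0|\cK,v)$ and $b$ one of its monomials. Let $x$
be transcendental over $\cF_0$, with $0<vx\le vb$. Then $(\cF_0(x)|\cK,v)$
has a chart $A_1\supseteq A_0$ in which $x$, $b/x$ and all monomials of $A_0$
are monomials.
\end{lemma}
\begin{proof}
If $b=0$, take $A_1:=A_0[x]_v$ and add $x$ to the coordinates. Otherwise,
write $b=u\tau_1\cdots\tau_l$, where $u$ is a unit and the $\tau_j$ are
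coordinates, possibly repeated. Let $j\ge1$ be minimal with
$vx\le v(\tau_1\cdots\tau_j)$. Then
\[
x_1:=\frac{x}{\tau_1\cdots\tau_{j-1}}\qquad\text{and}\qquad
x_2:=\frac{\tau_1\cdots\tau_j}{x}
\]
have non-negative values. Put $A_1:=A_0[x_1,x_2]_v$, and replace the
coordinate $\tau_j$ by the two coordinates $x_1,x_2$. Since $\tau_j=x_1x_2$,
we have $d\tau_j=x_1dx_2+x_2dx_1$. So we obtain a chart, and the old
monomials remain monomials. Finally, $x=\tau_1\cdots\tau_{j-1}x_1$ and
$b/x=ux_2\tau_{j+1}\cdots\tau_l$.
\end{proof}

\begin{lemma}\label{nak}
Let $A_1$ be a chart of $(\cF_1|\cK,v)$. Let $Y$ be a finite set of elements
of positive value, algebraic over $\cF_1$, and put $A:=A_1[Y]_v$. Assume that
each $y\in Y$ is of the form $\mu u$ with $\mu\in A_1$ and $u\in A^\times$.
Then $A$, with the coordinates of $A_1$, is a chart of $(\cF_1(Y)|\cK,v)$.
\end{lemma}
\begin{proof}
The $A$-module $\Omega_{A|A_1}$ is generated by the finitely many $dy$,
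$y\in Y$. In this module, $dy=\mu\,du$, and $\mu$ lies in the maximal ideal
of $A$ because $v\mu=vy>0$. By Nakayama's Lemma, $\Omega_{A|A_1}=0$. Hence
$\Omega_{A|\cK}$ is generated by the image of $\Omega_{A_1|\cK}$.
\end{proof}

\subsection{Charts in normal extensions}
\begin{proposition}\label{ind}
Let $E|K$ be a function field and $v$ a valuation of $\tilde E$, trivial on
$K$, whose residue field is algebraic over $K$. Let $Z\subset\cO_{\tilde E}$
be finite. Then there are a finite normal extension $\cF|E$, a finite purely
inseparable extension $\cK|K$ within $\cF$, and a chart of $(\cF|\cK,v)$
whose monomials include all elements of $Z$.
\end{proposition}
\begin{proof}
We use induction on $s:=\trdeg E|K$. If $s=0$, let $\cF$ be the normal hull
of $E(Z)$ over $K$, and $\cK$ the fixed field of $\operatorname{Aut}(\cF|K)$.
Then $\cK|K$ is purely inseparable, $\cF|\cK$ is separable, and $v$ is
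trivial on $\cF$. So $A:=\cF$ is a chart without coordinates, and all its
elements are monomials.

Let $s>0$, and let $E'$ be the normal hull of $E(Z)$ over $E$. Adding
generators of $E'$ or their inverses to $Z$, we may assume that $E'=K(Z)$.
Let $E_0\subset E$ be generated over $K$ by $s-1$ algebraically independent
elements. Let $k$ be the algebraic closure of $E_0$ in $\tilde E$, and put
$L:=E'.k$. Then $L|k$ is a function field of transcendence degree $1$, and
both $Lv$ and $kv$ are equal to the algebraic closure of $K$.

Take $x$, $b$, $C$ and $Y$ from Theorem~\ref{curve}. Enlarging $C$ preserves
(\ref{form}), so we may assume that $x$ and the elements of $Y$ lie in
$E'(C)$. Apply the induction hypothesis to $E_0|K$ and $C\cup\{b\}$. It
yields a finite normal extension $\cF_0|E_0$ within $k$, a finite purely
inseparable extension $\cK|K$ within $\cF_0$, and a chart $A_0$ of
$(\cF_0|\cK,v)$ in which $b$ and the elements of $C$ are monomials.

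The field $\cF:=E'.\cF_0$ is finite and normal over $E$, being the compositum
of the finite normal extensions $E'$ and $E.\cF_0$. It contains $x$ and $Y$.
Conversely, $E'=K(Z)\subseteq\cF_0(x,Y)$ by (\ref{form}). Thus
$\cF=\cF_0(x,Y)$. As $x\notin k$, the element $x$ is transcendental over
$\cF_0$, and $\cF$ is algebraic over $\cF_0(x)$.

Lemma~\ref{node} gives a chart $A_1$ of $(\cF_0(x)|\cK,v)$ in which all
products $c\,x^i(b/x)^j$ with $c\in C$ and $i,j\ge0$ are monomials. The ring
$A:=A_1[Y]_v$ contains $\Z[C,x,b/x,Y]_v$. So by (\ref{form}), every element
of $Y\cup Z$ is a monomial of $A_1$ times a unit of $A$. For the elements of
$Y$, this is the hypothesis of Lemma~\ref{nak}; hence $A$ is a chart of
$(\cF|\cK,v)$. For the elements of $Z$, it says that they are monomials of
this chart.
\end{proof}

\section{Proof of the main theorems}\label{main}
We recall two textbook facts. Let $R$ be a finitely generated domain of
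dimension $s$ over a field $\cK$, let $\mathfrak p$ be a prime ideal, and put
$B:=R_{\mathfrak p}$. Assume that the differentials of $t_1,\ldots,t_s\in R$
generate $\Omega_{B|\cK}$.
\begin{itemize}
\item[(S1)] $R$ is smooth over $\cK$ at $\mathfrak p$, and
$(t_1,\ldots,t_s):\operatorname{Spec}R\to\mathbb A^s_\cK$ is \'etale at
$\mathfrak p$. In particular, the $t_i$ form a transcendence basis of the
quotient field of $R$ over $\cK$. These are the differential criteria for
smooth and \'etale morphisms [B--L--R, \S2.2].
\item[(S2)] There are $\eta\in B$ and $f\in\cK[t_1,\ldots,t_s][X]$ such that
$f(\eta)=0$, $f'(\eta)\in B^\times$, and $B$ is a localization of
$\cK[t_1,\ldots,t_s,\eta]$. This is the local structure theorem for \'etale
morphisms [B--L--R, \S2.3].
\end{itemize}

\proofof{Theorems~\ref{MT} and~\ref{MT1}}
Take $P$, $E$ and $\zeta_1,\ldots,\zeta_m$ as in Theorem~\ref{MT1}. For
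Theorem~\ref{MT} alone, one may take $E=F$ and $m=0$. As a subextension of a
function field, $E|K$ is a function field, and $\tilde E=\tilde F$.

The field $\tilde FP$ has a valuation, trivial on $K$, whose residue field is
algebraic over $K$. To obtain one, choose a transcendence basis $T$ of
$\tilde FP|K$ and extend the lexicographic monomial valuation of $K(T)$. The
preimage of its valuation ring in $\cO_P$ is the ring $\cO_v\subseteq\cO_P$ of
a valuation $v$ of $\tilde F$, which satisfies the hypothesis of
Proposition~\ref{ind}.

List the $\zeta_j$ together with finitely many generators of $F|K$. Replace
each member of the list which is not in $\cO_v$ by its inverse, and call the
resulting set $Z$. Proposition~\ref{ind} yields $\cF$, $\cK$ and a chart
$A=R_v$ containing $Z$. Then $F\subseteq\cF$, and $\cF$ is finite and normal
over $E$, hence also over $F$. We may assume that $R$ contains the
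coordinates $t_1,\ldots,t_s$.

Let $\mathfrak p:=\{a\in R\mid aP=0\}$ be the center of $P$ on $R$, and put
$B:=R_{\mathfrak p}$. Units of $\cO_v$ are units of $\cO_P$, so $B$ is a
localization of $A$. Therefore $dt_1,\ldots,dt_s$ generate $\Omega_{B|\cK}$.
By (S1), $\mathfrak p$ is a smooth point of the model
$\operatorname{Spec}R$ of $\cF|\cK$. This proves Theorem~\ref{MT}.

If $\zeta_j\in\cO_v$, then $\zeta_j$ is a monomial of $A$. Otherwise,
$\zeta_j^{-1}$ lies in $A\subseteq B$ and is a unit of $\cO_P$, hence a unit
of $B$. So all $\zeta_j$ lie in $B$, and the non-zero ones are even monomials
in $t_1,\ldots,t_s$ up to units of $B$. Take $\eta$ and $f$ from (S2), and
write $\zeta_j=g_j(\eta)/h_j(\eta)$ with
$g_j,h_j\in\cK[t_1,\ldots,t_s][X]$ and $h_j(\eta)\in B^\times$. Set
\[
\eta_1:=\eta,\quad f_1:=f(X_1),\qquad
\eta_{j+1}:=\zeta_j,\quad f_{j+1}:=h_j(X_1)X_{j+1}-g_j(X_1)
\]
for $1\le j\le m$. Then $\cF=\cK(t_1,\ldots,t_s,\eta_1)$, and (U1) and (U2)
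hold. The derivatives in (U3) are $f'(\eta)$ and the $h_j(\eta)$. They are
units of $B$ and thus have non-zero residues. This proves
Theorem~\ref{MT1}.\qed

\end{document}
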